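\documentclass[oneside,english]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm,top=2.5cm,right=2.5cm,bottom=3.5cm,nohead]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{babel}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\intr}{\int_{\mathbb{R}^d}}
\newcommand{\ddp}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\T}[1]{\mathcal{T}_{#1}}
\newcommand{\U}{\mathcal{U}^Q}
\newcommand{\dd}[1]{\,\textnormal{d}#1}
\newcommand{\SP}{\mathcal{S}'(\Rd)}
\newcommand{\SD}{\mathcal{S}(\Rd)}
\newcommand{\Spos}{\mathcal{S}_+}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Occupation times of a subcritical branching system with immigration:\\ a short proof of the functional central limit theorem}
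\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study particles in $\Rd$ which move as a Markov process, branch subcritically and are replenished by Poisson immigration. Miłoś proved that the rescaled fluctuations of the occupation time of this system converge to an $\SP$-valued Wiener process. We give a short proof which needs only the first two moments of a single family. The fluctuations are a compensated Poisson integral over families, so their finite-dimensional distributions converge by dominated convergence. Adding a family can only increase the occupation time, and this gives a maximal inequality which turns finite-dimensional convergence into tightness. The decay assumptions of the original theorem, including those imposed for tightness, are not needed. We also correct two numerical factors in the covariance.
\end{abstract}

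\section{Introduction}
The subject of this paper is the following particle system in $\Rd$. Each particle follows a time-homogeneous Markov family $(\eta_t,\Prob_x)_{t\geq0,x\in\Rd}$ for an exponential time with parameter $V>0$. It is then replaced, at its current position, by two particles with probability $q<1/2$ and by none with probability $1-q$. The initial particles form a Poisson field with intensity $L\dd{x}$, and immigrants arrive according to a Poisson field on $\mathbb{R}_+\times\Rd$ with intensity $H\dd{r}\dd{x}$, where $L\geq0$ and $H>0$. The two fields are independent, and particles evolve independently given their times and places of birth. Let $N_s$ be the counting measure of the particles alive at time $s$. The fluctuations of the rescaled occupation time are
\begin{equation}
 X_T(t)=\frac{1}{\sqrt{T}}\int_0^{Tt}(N_s-\E N_s)\dd{s},\qquad t\geq0. \label{def:X}
\end{equation}
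We are interested in their limit as $T\to\infty$.

We first recall the earlier work. For critical branching and stable motion, functional limit theorems were obtained by Bojdecki, Gorostiza and Talarczyk \cite{BGT1,BGT2}. There both the norming and the limit depend on the dimension. Hong and Li \cite{HL} studied the occupation time of a subcritical superprocess with immigration at a single time. For the system above, Miłoś \cite[Theorem 2.1]{M1} showed that $X_T$ converges to a Wiener process in the space of tempered distributions, in every dimension and for a wide class of motions. He later added a superprocess version and deviation principles \cite{M2}.

To our knowledge the proof in \cite{M1} is the only one available. It derives a nonlinear equation for the Laplace functional of one family from the Feynman--Kac formula, compares the solution with that of the linearised equation, and finds the limit by the space-time method of \cite{BGR}. Tightness requires further assumptions and an estimate of the fourth derivative of the Laplace functional. The space-time method remains in use for related models, see \cite{KLS}.

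Our proof rests on two observations. Firstly, the families descending from the initial particles and from the immigrants are the points of a Poisson random measure. The characteristic function of $X_T$ is therefore explicit, and its limit depends only on the second moment of the total occupation time of one family. Secondly, the occupation time is an increasing function of this Poisson measure. Once the fluctuations have reached a high level, their remaining increment thus has non-negative mean. This bounds their maximum over an interval in terms of their value at its end, and tightness follows from the finite-dimensional convergence. No nonlinear equation and no moment of order above two are involved. The result, Theorem \ref{thm:main}, also has fewer assumptions than the original one, and it confirms a conjecture from \cite{M1} (see Remark \ref{rem:ass}).

Both ideas are classical in other settings. The first is the usual route to the central limit theorem for Poisson shot noise \cite{Lane,KM}, and a decomposition into independent subsystems was applied to occupation times in \cite{BGT3}. The second is due to Newman and Wright \cite{NW1,NW2}, who proved maximal inequalities and an invariance principle for associated sequences. Our Lemma \ref{lem:max} is a continuous-time form of their Doob-type inequality. Limit theorems for associated random measures and for Poisson cluster measures are given in \cite{BW,BK}. Our contribution is to apply these ideas to the present system. We invoke none of these limit theorems, and we prove the maximal inequality directly.

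Section \ref{sec:res} contains the assumptions, the theorem and two examples. The theorem is proved in Section \ref{sec:proof}. In Section \ref{sec:mean} we check that the centring in \eqref{def:X} is finite under the assumptions of \cite{M1}, a point which is taken for granted there.

\section{Results}\label{sec:res}
\subsection{Notation}
We write $\SD$ for the Schwartz space, $\Spos$ for the set of its non-negative elements and $\SP$ for its strong dual. The brackets $\ddp{\cdot}{\cdot}$ stand for the duality and for the integral of a function against a measure. As is needed to speak of occupation times, $\eta$ is a jointly measurable process. Its semigroup is $(\T{t})_{t\geq0}$, with infinitesimal operator $A$ and domain $D_A$. We put
\[
 Q=V(1-2q)>0,\qquad \T{t}^Q=e^{-Qt}\T{t},\qquad \U=\int_0^\infty\T{t}^Q\dd{t}.
\]
As in \cite{M1}, $X_T\to_c X$ means weak convergence in $\mathcal{C}([0,\tau],\SP)$ for every $\tau>0$, and $X_T\to_{fdd}X$ means convergence of finite-dimensional distributions. A path $x\in\mathcal{C}([0,\tau],\SP)$ defines $\tilde x\in\mathcal{S}'(\mathbb{R}^{d+1})$ by $\ddp{\tilde x}{\Phi}=\int_0^\tau\ddp{x(t)}{\Phi(\cdot,t)}\dd{t}$. We write $X_T\to_iX$ if $\tilde X_T\to\tilde X$ in law for every $\tau>0$.

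\subsection{General case}
The limit is described by the quadratic forms
\[
 T_1(\varphi)=\intr\U\big[\varphi\,\U\varphi\big](x)\dd{x},\qquad
 T_2(\varphi)=\intr\int_0^\infty\U\big[\T{s}^Q\varphi\cdot\T{s}^Q\U\varphi\big](x)\dd{s}\dd{x}.
\]
The symmetric bilinear forms obtained by polarisation are denoted by the same letters.

\paragraph{Assumptions} The labels (A2) and (A4) are those of \cite{M1}.
\begin{enumerate}
 \item[(A0)] For each $t>0$ there is $p>0$ such that $\int_0^t\E\ddp{N_s}{e_p}\dd{s}<\infty$, where $e_p(x)=(1+|x|)^{-p}$.
 \item[(A2)] $\SD\subset D_A$.
 \item[(A4)] $T_1(\varphi)<\infty$ and $T_2(\varphi)<\infty$ for all $\varphi\in\Spos$.
\end{enumerate}
Condition (A0) says only that the mean subtracted in \eqref{def:X} is a tempered measure. It is implicit whenever $X_T$ is regarded as an $\SP$-valued process.

\begin{thm}\label{thm:main}
Assume (A0) and (A4). Then, as $T\to\infty$,
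\[
 X_T\to_cX,\qquad X_T\to_iX,\qquad X_T\to_{fdd}X.
\]
Here $X$ is a generalised Wiener process, namely the continuous centred Gaussian $\SP$-valued process with
\[
 \operatorname{Cov}\big(\ddp{X_s}{\varphi_1},\ddp{X_t}{\varphi_2}\big)=(s\wedge t)\,C(\varphi_1,\varphi_2),\qquad C=2H\,(T_1+2Vq\,T_2).
\]
\end{thm}

\begin{prop}\label{prop:mean}
Assumptions (A2) and (A4) imply (A0).
\end{prop}

\begin{rem}\label{rem:ass}
Besides (A2) and (A4), \cite[Theorem 2.1]{M1} assumes stochastic continuity (A1), a Feller property (A3), and the decay $\intr\T{t}^Q\varphi\dd{x}=o(t^{-3/2})$ (A5). For $\to_c$ it requires two more decay bounds, (A6) and (A7). By the two statements above, all three convergences hold with these five assumptions removed. In particular the rate $t^{-3/2}$ in (A5) can be replaced by $t^{-1-\epsilon}$, as conjectured in \cite[Remark 2.1]{M1}. For $q>0$ assumption (A4) is necessary, see Remark \ref{rem:nec}.
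\end{rem}

\begin{rem}\label{rem:const}
In \cite[Theorem 2.1]{M1} the form $C$ is printed as $H(T_1+VqT_2)$. This is a slip in the statement. The limits computed in \cite[Section 3.3]{M1} put $H(T_1+2VqT_2)$ in the exponent of the Laplace transform, and this exponent is half of the variance, in agreement with our formula. The moderate deviation rate in \cite{M2} also corresponds to our $C$. For a direct check, take motionless particles and $q=0$. An immigrant at $x$ with lifetime $\zeta$ contributes $\varphi(x)\zeta$, so the limiting variance per unit time is $H\|\varphi\|_2^2\,\E\zeta^2=2H\|\varphi\|_2^2/V^2=2HT_1(\varphi)$.
\end{rem}

\subsection{Examples}
In both examples of \cite{M1} there is $\beta<Q$ such that $\intr\T{t}f\dd{x}=e^{\beta t}\intr f\dd{x}$ for $f\geq0$. Then $\intr\U f\dd{x}=(Q-\beta)^{-1}\intr f\dd{x}$. This gives (A0), by \eqref{eq:mean} below, and (A4), because $\U\varphi$ is bounded. Since $\T{s}^Q\U\varphi=\int_s^\infty\T{u}^Q\varphi\dd{u}$, we have $2\int_0^\infty\T{s}^Q\varphi\cdot\T{s}^Q\U\varphi\dd{s}=(\U\varphi)^2$. So Theorem \ref{thm:main} holds with
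\begin{equation}
 C(\varphi,\varphi)=\frac{2H}{Q-\beta}\intr\Big(\varphi\,\U\varphi+Vq\,(\U\varphi)^2\Big)\dd{x}. \label{eq:example}
\end{equation}

\paragraph{L\'evy motion} Here $\beta=0$. If $\E_0e^{iz\cdot\eta_t}=e^{t\Psi(z)}$, Plancherel's formula turns \eqref{eq:example} into
\[
 C(\varphi,\varphi)=\frac{2H}{(2\pi)^dQ}\intr\frac{Q-\operatorname{Re}\Psi(z)+Vq}{|Q-\Psi(z)|^2}\,|\widehat\varphi(z)|^2\dd{z}.
\]

\paragraph{Ornstein--Uhlenbeck process} If the drift is $-\theta x$, then $\eta_t$ is the sum of $e^{-\theta t}\eta_0$ and a noise which does not depend on $\eta_0$. Hence $\beta=\theta d$, and \eqref{eq:example} applies whenever $Q>\theta d$.

\section{Proofs}\label{sec:proof}
\subsection{Scheme}\label{sec:scheme}
Fix $\tau>0$. By (A0), for each $T$ there is $p$ such that $\ddp{N_u+\E N_u}{e_p}$ is almost surely integrable over $u\in[0,T\tau]$. The bound
\[
 |\ddp{X_T(t)-X_T(s)}{\varphi}|\leq T^{-1/2}\,\|\varphi/e_p\|_\infty\int_{Ts}^{Tt}\ddp{N_u+\E N_u}{e_p}\dd{u},\qquad s\leq t\leq\tau,
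\]
then shows that $X_T$ has paths in $\mathcal{C}([0,\tau],\SP)$.

Like \cite{M1}, we use Mitoma's theorem \cite[Theorems 3.1 and 5.3]{Mit}. Let $Y_n$ be processes with paths in $\mathcal{C}([0,\tau],\SP)$. Suppose that all the vectors $(\ddp{Y_n(t_j)}{\varphi_j})_{j\leq m}$ converge in law, and that $\ddp{Y_n}{\varphi}$ is tight in $\mathcal{C}([0,\tau],\mathbb{R})$ for each $\varphi\in\SD$. Then $Y_n$ converges weakly in $\mathcal{C}([0,\tau],\SP)$ to a process with the limiting finite-dimensional distributions.

We verify the two conditions for $X_T$, along an arbitrary sequence $T\to\infty$, in Sections \ref{sec:fdd} and \ref{sec:tight}. This gives $\to_{fdd}$ and $\to_c$. The convergence $\to_i$ follows because $x\mapsto\tilde x$ is continuous: if $\Phi$ ranges over a bounded subset of $\mathcal{S}(\mathbb{R}^{d+1})$, its sections $\Phi(\cdot,t)$ form a bounded subset of $\SD$.

\subsection{Auxiliary facts and one-family moments}\label{sec:aux}
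\paragraph{Test functions} For $k\in\mathbb{Z}^d$ let $K_k=k+[0,1)^d$ and $\rho_k=\rho(\cdot-k)$, where $\rho\geq\ind_{K_0}$ is smooth and compactly supported. If $a_k\geq0$ decays faster than every power of $|k|$, then $\sum_ka_k\rho_k\in\Spos$. Taking $a_k=\sup_{K_k}|\varphi|$, we see that every $\varphi\in\SD$ satisfies $|\varphi|\leq\psi$ for some $\psi\in\Spos$. In particular $\varphi=(\varphi+\psi)-\psi$ is a difference of two elements of $\Spos$, a fact also used in \cite{BGT1}.

\paragraph{The Poisson measure of families} A \emph{family} $w$ is the record of one particle born at time $0$ and of all its descendants. Let $w_s$ be the counting measure of its members alive at time $s$, with $w_s=0$ for $s<0$. Let $\mathbf{P}_x$ be the law of a family started at $x$, and let $\n=\intr\mathbf{P}_x\dd{x}$. We write $\n[\,\cdot\,]$ for the integral against this $\sigma$-finite measure.

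To each initial particle and each immigrant attach the pair $(r,w)$ of its arrival time and its family. By the marking and superposition theorems \cite[Theorems 5.6 and 3.3]{LP}, these pairs form a Poisson random measure $\Pi$. Its intensity $\nu$ and the process $N$ are given by
\begin{equation}
 \nu=(L\delta_0+H\dd{r})\otimes\n,\qquad N_s=\int w_{s-r}\,\Pi(\textnormal{d}r,\textnormal{d}w). \label{eq:poisson}
\end{equation}
For $f\in L^1(\nu)$ put $I(f)=\int f\dd{\Pi}-\int f\dd{\nu}$, and let $h(y)=e^{iy}-1-iy$. We use two standard properties of Poisson measures. Campbell's theorem \cite[Section 3.2]{King} gives
\begin{equation}
 \E e^{iI(f)}=\exp\int h(f)\dd{\nu},\qquad \E I(f)^2=\int f^2\dd{\nu}. \label{eq:campbell}
\end{equation}
The Mecke equation \cite[Theorem 4.1]{LP} gives, for bounded measurable $F$,
\begin{equation}
 \E\big[F(\Pi)I(f)\big]=\int f(y)\,\E\big[F(\Pi+\delta_y)-F(\Pi)\big]\,\nu(\textnormal{d}y). \label{eq:mecke}
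\end{equation}

\paragraph{One family} Let $Z_\varphi(w)=\int_0^\infty\ddp{w_s}{\varphi}\dd{s}$ be the total occupation time of a family. It is finite $\n$-almost everywhere, since a subcritical family has finitely many members.

\begin{lem}\label{lem:moment}
For $\varphi\in\Spos$ we have $\n[Z_\varphi^2]=2T_1(\varphi)+4VqT_2(\varphi)$ in $[0,\infty]$. Under (A4),
\[
 H\,\n[Z_{\varphi_1}Z_{\varphi_2}]=C(\varphi_1,\varphi_2),\qquad\varphi_1,\varphi_2\in\SD.
\]
\end{lem}
\begin{proof}
We start from the classical moment formulas, for bounded measurable $f$ and $g$:
\begin{align}
 \mathbf{E}_x\ddp{w_s}{f}&=\T{s}^Qf(x), \label{eq:m1}\\
 \mathbf{E}_x\big[\ddp{w_s}{f}\ddp{w_s}{g}\big]&=\T{s}^Q(fg)(x)+2Vq\int_0^s\T{r}^Q\big[\T{s-r}^Qf\cdot\T{s-r}^Qg\big](x)\dd{r}. \label{eq:m2}
\end{align}
To obtain them, condition on the genealogical tree, which does not depend on the motion. On average $e^{-Qs}$ particles are alive at time $s$, and each is distributed as $\eta_s$. This gives \eqref{eq:m1} and the diagonal term of \eqref{eq:m2}. An ordered pair of distinct particles whose last common ancestor split at time $r$ contributes $\T{r}[\T{s-r}f\cdot\T{s-r}g](x)$. The mean number of splittings in $\textnormal{d}r$ is $Vqe^{-Qr}\dd{r}$, and each produces on average $2e^{-2Q(s-r)}$ such pairs. This gives the integral in \eqref{eq:m2}.

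Now let $\varphi\in\Spos$ and write $Z_\varphi^2=2\int_0^\infty\ddp{w_s}{\varphi}\int_s^\infty\ddp{w_t}{\varphi}\dd{t}\dd{s}$. The particles alive at time $s$ start fresh families, so \eqref{eq:m1} and then \eqref{eq:m2} yield
\[
 \mathbf{E}_xZ_\varphi^2=2\int_0^\infty\mathbf{E}_x\big[\ddp{w_s}{\varphi}\ddp{w_s}{\U\varphi}\big]\dd{s}
 =2\,\U\big[\varphi\,\U\varphi\big](x)+4Vq\int_0^\infty\U\big[\T{u}^Q\varphi\cdot\T{u}^Q\U\varphi\big](x)\dd{u}.
\]
Integration in $x$ proves the first claim. Under (A4) the computation is valid for every $\varphi\in\SD$, because a bound $|\varphi|\leq\psi\in\Spos$ makes all the integrals absolutely convergent. Polarisation proves the second claim.
\end{proof}

\subsection{Characteristic function}\label{sec:fdd}
Fix $t_1,\dots,t_m\in[0,\tau]$ and $\varphi_1,\dots,\varphi_m\in\SD$, and choose $\psi\in\Spos$ with $\psi\geq\sum_j|\varphi_j|$. Let $S_T=\sum_j\ddp{X_T(t_j)}{\varphi_j}$. By \eqref{eq:poisson}, $S_T=I(f)$ for $f(r,w)=T^{-1/2}g_T(r/T,w)$, where
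\[
 g_T(u,w)=\sum_j\ind_{\{u<t_j\}}\int_0^{T(t_j-u)}\ddp{w_s}{\varphi_j}\dd{s}.
\]
Here $f\in L^1(\nu)$ by (A0). Substituting $r=Tu$ in \eqref{eq:campbell}, we get
\begin{equation}
 \E e^{iS_T}=\exp\left\{L\,\n\Big[h\big(T^{-1/2}g_T(0,\cdot)\big)\Big]+H\int_0^\tau\n\Big[T\,h\big(T^{-1/2}g_T(u,\cdot)\big)\Big]\dd{u}\right\}. \label{eq:cf}
\end{equation}
We have $|g_T|\leq Z_\psi$ and $|h(y)|\leq y^2/2$. So the first term in the exponent is $O(1/T)$, and the integrand of the second is bounded by $Z_\psi^2/2$, which is integrable by Lemma \ref{lem:moment}. Moreover $g_T(u,\cdot)\to\sum_j\ind_{\{u<t_j\}}Z_{\varphi_j}$, and $h(y)=-y^2/2+o(y^2)$ as $y\to0$. By dominated convergence and Lemma \ref{lem:moment}, the exponent tends to
\[
 -\frac H2\int_0^\tau\n\Big[\Big(\sum_j\ind_{\{u<t_j\}}Z_{\varphi_j}\Big)^2\Big]\dd{u}=-\frac12\sum_{j,l}(t_j\wedge t_l)\,C(\varphi_j,\varphi_l).
\]
The $\varphi_j$ may be multiplied by arbitrary real numbers, so the finite-dimensional distributions converge to the Gaussian ones of Theorem \ref{thm:main}. The second formula in \eqref{eq:campbell} also gives
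\begin{equation}
 \E S_T^2\leq(L/T+H\tau)\,\n[Z_\psi^2]. \label{eq:L2}
\end{equation}

\begin{rem}\label{rem:nec}
Suppose that (A0) holds but $\n[Z_\varphi^2]=\infty$ for some $\varphi\in\Spos$. For $q>0$ this is the same as the failure of (A4). Take $S_T=\theta\ddp{X_T(\tau)}{\varphi}$ in \eqref{eq:cf} and apply Fatou's lemma to $-\operatorname{Re}h=1-\cos\geq0$. It follows that $\E e^{iS_T}\to0$ for every $\theta\neq0$, so $\ddp{X_T(\tau)}{\varphi}$ has no limit in law.
\end{rem}

\subsection{Tightness}\label{sec:tight}
\begin{lem}\label{lem:max}
Let $\varphi\in\Spos$, $T>0$, $0\leq a<b$ and $D(t)=\ddp{X_T(t)-X_T(a)}{\varphi}$. Then for every $\epsilon>0$
\[
 \epsilon\,\Prob\Big(\max_{a\leq t\leq b}|D(t)|>2\epsilon\Big)\leq\E\big(|D(b)|-\epsilon\big)_+.
\]
\end{lem}
\begin{proof}
By \eqref{eq:poisson}, $D(t)=\int_a^tI(f_s)\dd{s}$ with $f_s(r,w)=T^{1/2}\ddp{w_{Ts-r}}{\varphi}\geq0$. By (A0), $\int_a^b\int f_s\dd{\nu}\dd{s}<\infty$, which justifies the use of Fubini's theorem below. Let $\sigma=\inf\{t\geq a:D(t)>2\epsilon\}$ and
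\[
 B_s=\{\sigma<s\}=\Big\{\max_{a\leq t\leq s}D(t)>2\epsilon\Big\}.
\]
Adding a point to $\Pi$ can only increase $D$ on $[a,b]$, and hence can only increase $\ind_{B_s}$. So $\E[\ind_{B_s}I(f_s)]\geq0$ for almost every $s$, by \eqref{eq:mecke}. Since $D(\sigma)=2\epsilon$ on $B_b$,
\[
 \E\big[(D(b)-2\epsilon)\ind_{B_b}\big]=\E\Big[\ind_{B_b}\int_\sigma^bI(f_s)\dd{s}\Big]=\int_a^b\E\big[\ind_{B_s}I(f_s)\big]\dd{s}\geq0.
\]
Therefore $\epsilon\,\Prob(B_b)\leq\E[(D(b)-\epsilon)\ind_{B_b}]\leq\E(D(b)-\epsilon)_+$.

The same argument applies to $-D$. In that case $f_s$ is replaced by $-f_s$ and adding a point can only decrease $\ind_{B_s}$, so both factors on the right of \eqref{eq:mecke} change sign. The sum of the two bounds is the claim.
\end{proof}

It remains to prove that $x_T=\ddp{X_T}{\varphi}$ is tight. Every test function is a difference of two elements of $\Spos$, so we may assume that $\varphi\in\Spos$. Let $t_k=k\tau/n$ for $0\leq k\leq n$, and let $G$ be a centred normal variable with variance $C(\varphi,\varphi)\tau/n$. By Section \ref{sec:fdd}, each increment $x_T(t_k)-x_T(t_{k-1})$ converges in law to $G$. By \eqref{eq:L2} it is bounded in $L^2$, so
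\[
 \E\big(|x_T(t_k)-x_T(t_{k-1})|-\epsilon\big)_+\longrightarrow\E(|G|-\epsilon)_+\leq\epsilon^{-3}\,\E G^4.
\]
If $|x_T(t)-x_T(s)|>6\epsilon$ for some $s,t\in[0,\tau]$ with $|t-s|\leq\tau/n$, then $|x_T-x_T(t_{k-1})|$ exceeds $2\epsilon$ somewhere on one of the intervals $[t_{k-1},t_k]$. Applying Lemma \ref{lem:max} to these $n$ intervals, we obtain
\[
 \limsup_{T\to\infty}\Prob\Big(\sup_{|t-s|\leq\tau/n}|x_T(t)-x_T(s)|>6\epsilon\Big)\leq\frac{n\,\E G^4}{\epsilon^4}=\frac{3\,C(\varphi,\varphi)^2\tau^2}{\epsilon^4\,n}.
\]
For each $\epsilon>0$ the right side tends to $0$ as $n\to\infty$. Together with $x_T(0)=0$, this is the standard criterion for tightness in $\mathcal{C}([0,\tau],\mathbb{R})$ \cite[Theorem 7.3]{Bil}. Theorem \ref{thm:main} is proved.\qed

\section{Finiteness of the mean}\label{sec:mean}
\begin{proof}[Proof of Proposition \ref{prop:mean}]
Define a measure $\mu$ by $\ddp{\mu}{f}=\intr\U f\dd{x}$. By \eqref{eq:poisson} and \eqref{eq:m1}, for $f\geq0$,
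\begin{equation}
 \int_0^t\E\ddp{N_s}{f}\dd{s}\leq(L+Ht)\ddp{\mu}{f}. \label{eq:mean}
\end{equation}
So it suffices to bound $\mu(K_k)$ by a polynomial in $|k|$. We use $K_k$ and $\rho_k$ from Section \ref{sec:aux}.

By (A2), $\sup_{t>0}t^{-1}\|\T{t}\varphi-\varphi\|_\infty\leq\|A\varphi\|_\infty<\infty$ for each $\varphi\in\SD$. By the Banach--Steinhaus theorem this supremum is a continuous seminorm on $\SD$. Its value at $\rho_k$ is therefore at most $c(1+|k|)^m$ for some $c,m\geq1$. Put $s_k=(2c)^{-1}(1+|k|)^{-m}$. On $K_k$ we then have $\T{t}\rho_k\geq1/2$ for $t\leq s_k$, and so $\U\rho_k\geq e^{-Q}s_k/2$. Hence, for every rapidly decreasing $a_k\geq0$ and $\varphi=\sum_ka_k\rho_k$,
\[
 \tfrac12e^{-Q}\sum_ka_k^2\,s_k\,\mu(K_k)\leq\ddp{\mu}{\varphi\,\U\varphi}=T_1(\varphi)<\infty.
\]
In particular each $b_k=s_k\mu(K_k)$ is finite. If $b_k$ had no polynomial bound, there would be distinct $k_1,k_2,\dots$ with $b_{k_j}\geq(1+|k_j|)^j$. The sequence with $a_{k_j}=b_{k_j}^{-1/2}$, and $a_k=0$ elsewhere, would be rapidly decreasing and would make the sum infinite. So $b_k$ is polynomially bounded, and so is $\mu(K_k)$.
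\end{proof}

\end{document}
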